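\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
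\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}

\title[Singular values determine complex potentials]{Non-self-adjoint Schr\"odinger operators on the half-line are determined by their singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pushnitski and \v{S}tampach proved that a half-line Schr\"odinger operator $H$ with an integrable complex potential is determined by its spectral pair, that is, by the matrix-valued spectral measure of the hermitisation of $H$. We prove that if $H$ is not self-adjoint, then no spectral measure is needed: the singular values of the operators $H-z$, $z\in\bbC$, determine both the potential and the boundary condition. In particular, two such operators are unitarily equivalent only if they are equal. We also show that the \emph{pseudospectra} alone determine $H$ whenever the boundary parameter is non-real, and in the class of rapidly decaying dissipative potentials. Generic potentials are distinguished from one another even by the numerical range.
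\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The $m$-function and the Borg--Marchenko uniqueness theorem}\label{sec:BM}
Let us first state the classical uniqueness theorem in the form needed below. Let $0<L\leq\infty$ and let $p\in L^1(0,L)$ be \emph{real-valued}. If $L$ is finite, impose the Dirichlet or a real Robin condition at $L$. For large $\kappa>0$, let $y$ be a non-zero solution of
\[
-y''+py=-\kappa^2y
\]
which satisfies this condition, or is square-integrable if $L=\infty$. The Titchmarsh--Weyl $m$-function $y'(0)/y(0)$ has the asymptotics
\begin{equation}
y'(0)/y(0)=-\kappa+o(1),\quad \kappa\to\infty.
\label{a1}
\end{equation}
By the Borg--Marchenko theorem \cite{Borg,M}, its values for all large $\kappa$ determine $L$, $p$ and the boundary condition at $L$; see \cite{S,Ben} for modern proofs.

\subsection{Integrable potentials: the self-adjoint case}
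Let $\bbR_+=(0,\infty)$ and $q\in L^1(\bbR_+)$. We denote by $H=H(q,\alpha)$ the operator
\begin{equation}
Hf=-f''+qf,\qquad f'(0)+\alpha f(0)=0,
\label{a2}
\end{equation}
in $L^2(\bbR_+)$, where $\alpha=\infty$ stands for the Dirichlet condition.

Suppose for the moment that $q$ and $\alpha$ are real. Neither the $m$-function nor the associated spectral measure is a unitary invariant of $H$: they describe the spectral decomposition as seen from the point $x=0$. The unitary invariants say very little about $q$. Indeed, the continuous spectrum of $H$ is always simple, absolutely continuous and equal to $[0,\infty)$, see \cite[Chap.~4]{Yaf}, and so $H$ is determined up to unitary equivalence by its eigenvalues. For example, all operators $H(q,\infty)$ with $q\geq0$ are unitarily equivalent.

\subsection{Non-self-adjoint case: overview}
From now on $q\in L^1(\bbR_+)$ is \emph{complex-valued} and $\alpha\in\bbC\cup\{\infty\}$. Pushnitski and \v{S}tampach \cite{PS1} associated with $H$ a \emph{spectral pair} $(\nu,\psi)$, which parametrises the $2\times2$ spectral measure of the hermitisation of $H$. They proved that this pair determines $q$ and $\alpha$ when $q$ is bounded. In \cite{PS2} they extended this theorem to integrable potentials and expressed $(\nu,\psi)$ through Jost solutions. Like the $m$-function, the spectral pair involves boundary values of solutions: the point masses of $\nu$ are norming constants, and $\psi$ records phases at $x=0$.

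Non-self-adjoint operators are more often studied through their unitary invariants. The most familiar ones are the numerical range and the \emph{pseudospectra}, i.e.\ the superlevel sets of $\norm{(H-z)^{-1}}$; see \cite{TE}. The reciprocal of this norm is the lowest point of the spectrum of $\abs{H-z}$. We refer to all points of this spectrum as the \emph{singular values} of $H-z$.

\medskip

\emph{Our purpose is to show that as soon as $H$ is not self-adjoint, unitary invariants of this kind determine $q$ and $\alpha$, without any boundary or scattering data.}

\medskip

Our first main result is Theorem~\ref{thm:A}. It says that \emph{every} non-self-adjoint operator \eqref{a2} with $q\in L^1(\bbR_+)$ is determined by the singular values of $H-z$, $z\in\bbC$. In the language of \cite{PS1}, one needs only the supports of the measures $\nu$ of the operators $H-z$.

We derive it from our second main result, Theorem~\ref{thm:B}, which concerns self-adjoint operators: the negative eigenvalues of $-\dd^2/\dd x^2+u+tv$, given as functions of the coupling constant $t$, determine \emph{both} $u$ and $v$, provided that $v\neq0$. The eigenvalues give the Jost function up to a factor independent of $t$. The difficulty is to find this factor and the norming constants. We obtain the missing information on the continuous spectrum, at complex values of $t$, and carry it over to the negative energies by a subharmonicity argument going back to Hartogs.

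Our third main result consists of Theorems~\ref{thm:C} and~\ref{thm:D}, where only the smallest singular value is given. The pseudospectra determine $H$ for all $q\in L^1(\bbR_+)$ if $\alpha$ is non-real. For the remaining $\alpha$, they determine $H$ in the class of rapidly decaying dissipative potentials, and also on a dense $G_\delta$ subset of $L^1(\bbR_+)$. On this subset the numerical range already suffices.

\subsection{Related work}
For matrices, the corresponding statements are false. Greenbaum and Trefethen \cite{GT} showed that pseudospectra do not determine even the norm of a matrix. Fortier Bourque and Ransford \cite{FR} considered matrices $A$ with prescribed singular values of $A-z$ for all $z$, under the name \emph{super-identical pseudospectra}. These data determine $A$ up to similarity \cite{AGV}, but they do not determine $\norm{A^2}$, see \cite{FR}. For Schr\"odinger operators, Arnal and Siegl \cite{AS} constructed complex potentials with a prescribed growth rate of the resolvent norm. We are not aware of earlier uniqueness theorems with pseudospectral data. Compactly supported complex potentials are known to be determined by their eigenvalues and resonances \cite{MSW}, but resonances are not defined in unitarily invariant terms.

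Theorem~\ref{thm:B} is related to the inverse problem in the coupling constant \cite{CS}, where the energy is fixed, and to Hall's geometric spectral inversion \cite{Hall,HL}, where a monotone potential is recovered from the ground state energy as a function of the coupling. In these problems there is one unknown potential, and it is subject to sign or monotonicity assumptions.

\subsection{The structure of the paper}
Section~\ref{sec:b} sets up the framework, and Section~\ref{sec:c} contains the statements of the main results. In Section~\ref{sec:d} we compute two limits of singular values as $z\to\infty$. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:e}, the two parts of Theorem~\ref{thm:C} in Sections~\ref{sec:f} and~\ref{sec:g}, and Theorem~\ref{thm:D} in Section~\ref{sec:h}.

\subsection{Notation}
We write
\[
q=u+\ii v,\qquad \alpha=a+\ii b
\]
with real $u$, $v$, $a$, $b$; if $\alpha=\infty$, we set $a=\infty$ and $b=0$. Objects associated with a second operator $\wh H=H(\wh q,\wh\alpha)$ carry hats. We denote by $\bbC_+$ the open upper half-plane and by $\norm{\cdot}$ the $L^2$-norm or the operator norm.

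\section{The hermitisation framework}\label{sec:b}

\subsection{The operator $H$ and its quadratic form}
The domain of $H$ consists of all $f\in L^2(\bbR_+)$ such that $f$ and $f'$ are locally absolutely continuous on $[0,\infty)$, $-f''+qf\in L^2(\bbR_+)$ and the boundary condition in \eqref{a2} holds. By \cite[Proposition~2.1]{PS2}, $H$ is closed and densely defined, and $H^*=H(\overline q,\overline\alpha)$.

Consider the quadratic form
\[
h[f]=\int_0^\infty\bigl(\abs{f'}^2+q\abs{f}^2\bigr)\dd x-\alpha\abs{f(0)}^2,\quad f\in W^{1,2}(\bbR_+);
\]
if $\alpha=\infty$, we require $f(0)=0$ and omit the last term. Since
\begin{equation}
\norm{f}_{L^\infty}^2\leq2\norm{f}\,\norm{f'},
\label{b1}
\end{equation}
this form is closed and sectorial. The operator associated with $h$ is contained in $H$ and its adjoint is contained in $H^*$, so it coincides with $H$. In particular, $\Dom H$ is dense in the domain of $h$ in the $W^{1,2}$-norm \cite[Theorem~VI.2.1]{Kato}. We set
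\[
B[f]=\Im h[f]=\int_0^\infty v\abs{f}^2\dd x-b\abs{f(0)}^2.
\]
The operator $H$ is self-adjoint if and only if $B=0$, i.e.\ $v=0$ and $b=0$.

\subsection{The hermitised operators $\bH(z)$}
For $z\in\bbC$, the hermitisation of $H-z$ is the self-adjoint operator
\[
\bH(z)=\begin{pmatrix}0&H-z\\ H^*-\overline z&0\end{pmatrix}.
\]
Complex conjugation intertwines $H-z$ with its adjoint. Hence the spectrum of $\bH(z)$ consists of the points $\pm s$ with $s\in\sigma(\abs{H-z})$, and
\[
s(z):=\min\sigma(\abs{H-z})=\inf_{\norm{f}=1}\norm{(H-z)f}=\norm{(H-z)^{-1}}^{-1},
\]
where the last expression is zero on $\sigma(H)$. Thus $H$ and $\wh H$ have the same pseudospectra if and only if $s(z)=\wh s(z)$ for all $z$.

The resolvents of $H$ and $H(0,\infty)$ differ by a compact operator. So do the orthogonal projections onto the graphs of $H-z$ and $H(0,\infty)-z$, and therefore the essential spectrum of $\abs{H-z}$ is $[\operatorname{dist}(z,\bbR_+),\infty)$. It follows that the only information in $\sigma(\bH(z))$ is the set of discrete eigenvalues of $\abs{H-z}$ below $\operatorname{dist}(z,\bbR_+)$.

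\subsection{The pencil $H_t$}
For $t\in\bbC$ we define
\[
H_t=H(u+tv,a+tb),
\]
so that $H=H_\ii$ and $H^*=H_{-\ii}$. The form of $H_t$ is $h_t=\Re h+tB$. For real $t$, the operator $H_t$ is self-adjoint, its essential spectrum is $[0,\infty)$ and its eigenvalues are simple. We denote its min-max values by
\[
E_1(t)\leq E_2(t)\leq\dots\leq0.
\]
They tend to zero, and the negative ones are exactly the negative eigenvalues of $H_t$. The function $E_1$ is concave, and
\begin{equation}
E_1(t)=\inf\{\Re\zeta+t\Im\zeta:\zeta\in W(H)\},
\label{b2}
\end{equation}
where $W(H)=\{\jap{Hf,f}:f\in\Dom H,\ \norm{f}=1\}$ is the numerical range.

\subsection{The Jost function of the pencil}
For $\Im k\geq0$, $k\neq0$, let $\chi(x,k,t)$ be the Jost solution of $-\chi''+(u+tv)\chi=k^2\chi$, defined by
\begin{equation}
\chi(x)=\ee^{\ii kx}+\int_x^\infty\frac{\sin k(y-x)}{k}\,\bigl(u(y)+tv(y)\bigr)\chi(y)\,\dd y.
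\label{b3}
\end{equation}
Both $\chi$ and $\chi'$ are continuous in $(k,t)$, analytic in $k\in\bbC_+$ and entire in $t$. We set
\[
\begin{aligned}
J(k,t)&=\chi'(0)+(a+tb)\chi(0),& N(k,t)&=\chi(0),&&\text{if }\alpha\neq\infty,\\
J(k,t)&=\chi(0),& N(k,t)&=-\chi'(0),&&\text{if }\alpha=\infty.
\end{aligned}
\]
The functions $J$ and $N$ have no common zeros. For $k\in\bbC_+$, we have $J(k,t)=0$ if and only if $k^2$ is an eigenvalue of $H_t$; if $t$ is real, these zeros are simple in $k$. The usual Wronskian calculations give
\begin{align}
J(k,t)N(-k,t)-J(-k,t)N(k,t)&=2\ii k, &&k\in\bbR\setminus\{0\},
\label{b4}
\\
N\,\partial_tJ-J\,\partial_tN&=b\chi(0)^2-\int_0^\infty v\chi^2\dd x, &&k\in\bbC_+.
\label{b5}
\end{align}

\begin{lemma}\label{lma:type}
For every $k\in\bbC_+$, the entire functions $J(k,\cdot)$ and $N(k,\cdot)$ are of zero exponential type.
\end{lemma}
\begin{proof}
Fix $L>0$. Iterating \eqref{b3}, we get
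\[
\abs{\chi(L)}+\abs{\chi'(L)}\leq C(1+\abs{t})\exp\Bigl(\frac1{\abs{k}}\int_L^\infty\abs{u+tv}\,\dd x\Bigr).
\]
By Gronwall's inequality, the quantity $\abs{t}^{1/2}\abs{\chi}+\abs{\chi'}$ changes on $[0,L]$ at most by a factor $\exp O(\abs{t}^{1/2})$ as $t\to\infty$. So the type does not exceed $\abs{k}^{-1}\int_L^\infty\abs{v}$, and $L$ is arbitrary.
\end{proof}

We will use the following standard facts \cite{Levin}. An entire quotient of two functions of zero exponential type is of zero exponential type. A function of zero exponential type is constant if it has no zeros, or if it is bounded on a line.

\section{Main results}\label{sec:c}

Throughout this section $H=H(q,\alpha)$ and $\wh H=H(\wh q,\wh\alpha)$, where $q,\wh q\in L^1(\bbR_+)$ and $\alpha,\wh\alpha\in\bbC\cup\{\infty\}$.

\subsection{Uniqueness from singular values}

\begin{theorem}\label{thm:A}
Let $H$ be non-self-adjoint. Suppose that
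\[
\sigma(\bH(z))=\sigma(\wh\bH(z))
\]
for all $z\in\bbC$, or merely for all $z$ with $\Re z<0$ and $\abs{z}$ sufficiently large. Then $q=\wh q$ and $\alpha=\wh\alpha$. In particular, if $\wh H$ is unitarily equivalent to $H$, then $\wh H=H$.
\end{theorem}

The spectra are compared as sets, without multiplicities. The example of the operators $H(q,\infty)$ with $q\geq0$ shows that the self-adjoint case has to be excluded.

\subsection{Uniqueness from the dependence on the coupling constant}

\begin{theorem}\label{thm:B}
Let $v\neq0$ or $b\neq0$. Suppose that there is $\Lambda\geq0$ such that for every $t\in\bbR$ the self-adjoint operators $H_t$ and $\wh H_t$ have the same eigenvalues in $(-\infty,-\Lambda)$. Then $u=\wh u$, $v=\wh v$, $a=\wh a$ and $b=\wh b$.
\end{theorem}

\begin{remark*}
On the whole line this theorem fails, even up to translation and reflection. Take $u=0$, let $v$ consist of three disjoint and unevenly spaced copies of an asymmetric bump, and obtain $\wh v$ by reflecting each bump about its own centre. In the basis $\ee^{\pm\ii kx}$, this reflection preserves the diagonal entries of the transfer matrix of a bump and the product of its off-diagonal entries. Hence $tv$ and $t\wh v$ have the same transmission coefficient, and so the same eigenvalues, for all $t$.
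\end{remark*}

\subsection{Uniqueness from pseudospectra}
We call $q$ \emph{rapidly decaying} if
\begin{equation}
\int_0^\infty\exp(x^{1+\eps})\abs{q(x)}\,\dd x<\infty\quad\text{for some }\eps>0.
\label{c1}
\end{equation}

\begin{theorem}\label{thm:C}
Suppose that $H$ and $\wh H$ have the same pseudospectra. Then $q=\wh q$ and $\alpha=\wh\alpha$ in each of the following cases:
\begin{enumerate}[\rm (i)]
\item
$\alpha\in\bbC\setminus\bbR$;
\item
$q$ and $\wh q$ are rapidly decaying, and $\Im q$ is not identically zero and does not change sign.
\end{enumerate}
\end{theorem}

In case (i), nothing beyond integrability is assumed of $q$ and $\wh q$.

\subsection{Uniqueness from the numerical range}

\begin{theorem}\label{thm:D}
For every $\alpha\in\bbR\cup\{\infty\}$ there is a dense $G_\delta$ set $\calG_\alpha\subset L^1(\bbR_+)$ with the following property. If $q\in\calG_\alpha$, $\wh q\in\calG_{\wh\alpha}$ and the operators $H$ and $\wh H$ have the same numerical range, or the same pseudospectra, then $q=\wh q$ and $\alpha=\wh\alpha$.
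\end{theorem}

\begin{remark*}
We do not know whether pseudospectra determine \emph{every} non-self-adjoint $H$ with $q\in L^1(\bbR_+)$ and $\alpha\in\bbR\cup\{\infty\}$. For these $\alpha$ our proofs recover the higher singular values from the smallest one by analytic continuation, and this is where the additional assumptions enter.
\end{remark*}

\section{Singular values for large $\abs{z}$}\label{sec:d}

\subsection{The left half-plane}
The connection between the pencil $H_t$ and the numerical range goes back to Kippenhahn \cite{Kip}. In view of \eqref{b2}, part (i) of the next lemma is a form of the known fact that pseudospectra determine the closure of the numerical range, cf.\ \cite[\S17]{TE}.

\begin{lemma}\label{lma:d1}
Let $t\in\bbR$ and $z_R=-R(1+\ii t)$, where $R\to+\infty$.
\begin{enumerate}[\rm (i)]
\item
We have $(s(z_R)^2-\abs{z_R}^2)/(2R)\to E_1(t)$.
\item
A number $E<0$ is an eigenvalue of $H_t$ if and only if there are eigenvalues $s_R$ of $\abs{H-z_R}$ such that $(s_R^2-\abs{z_R}^2)/(2R)\to E$. In this case $\abs{\Im z_R}<s_R<\abs{z_R}$ for large $R$.
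\end{enumerate}
\end{lemma}
\begin{proof}
The operator $(\abs{H-z_R}^2-\abs{z_R}^2)/(2R)$ corresponds to the form
\[
h_t[f]+\frac1{2R}\norm{Hf}^2,\quad f\in\Dom H.
\]
Its $n$th min-max value is at least $E_n(t)$. It tends to $E_n(t)$ as $R\to\infty$, because $\Dom H$ is a core for $h_t$. Since $E_n(t)\to0$ as $n\to\infty$, the spectrum of this operator below any fixed negative level consists of a bounded number of min-max values. Both claims follow.
\end{proof}

The function $E_1$ determines $b$, because
\begin{equation}
E_1(t)=-\bigl(\max\{tb,0\}\bigr)^2+o(t^2),\quad t\to\pm\infty.
\label{d1}
\end{equation}
Indeed, split $\abs{u}+\abs{v}$ into a bounded function and a function of small $L^1$-norm. By \eqref{b1}, for every $\eps>0$ we get
\[
\int_0^\infty\abs{u+tv}\,\abs{f}^2\dd x\leq\abs{t}\bigl(\eps\norm{f'}+C_\eps\bigr),\quad \norm{f}=1,\quad\abs{t}\geq1.
\]
Together with $\abs{f(0)}^2\leq2\norm{f'}$, this gives the lower bound in \eqref{d1}. For the upper bound use the trial function $\ee^{-tbx}$ if $tb>0$, and the inequality $E_1\leq0$ otherwise.

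\subsection{The right half-plane}
In the right half-plane we find another pencil, which does not involve $u$ and $a$.

\begin{lemma}\label{lma:d2}
Let $\alpha\neq\infty$, $t\in\bbR$ and $z=K^2(1-2\ii t)$. Then
\[
\lim_{K\to+\infty}\frac{s(z)^2-(\Im z)^2}{4K^2}=\min\sigma\bigl(H(tv,2tb)\bigr).
\]
\end{lemma}
\begin{proof}
Denote the right-hand side by $E\leq0$ and the form of $H(tv,2tb)$ by $h^\circ$. The fraction on the left is the infimum of
\begin{equation}
\norm{\eta}^2+tB[f],\quad\text{where }\eta=\frac1{2K}(H-K^2)f,
\label{d2}
\end{equation}
over all normalised $f\in\Dom H$.

\emph{Upper bound.}
Let $\varphi$ solve $-\varphi''+q\varphi=K^2\varphi$ with $\varphi(0)=1$, $\varphi'(0)=-\alpha$. Then $\varphi=\cos Kx+O(1/K)$ and $\varphi'=-K\sin Kx+O(1)$. Take $f=\varphi g$, where $g$ is smooth, compactly supported in $[0,\infty)$ and $g'(0)=0$. Then $f\in\Dom H$ and $2K\eta=-2\varphi'g'-\varphi g''$. By the Riemann--Lebesgue lemma, $\norm{f}^2\to\frac12\norm{g}^2$ and \eqref{d2} tends to $\frac12h^\circ[g]$. Such functions $g$ are dense in $W^{1,2}(\bbR_+)$, so the upper limit is at most $E$.

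\emph{Lower bound.}
Let $f=f_K$ be normalised and bring \eqref{d2} within $1/K$ of its infimum. Set
\[
g_\pm=\frac12\ee^{\mp\ii Kx}\Bigl(f\pm\frac{f'}{\ii K}\Bigr).
\]
Then
\begin{equation}
f=\ee^{\ii Kx}g_++\ee^{-\ii Kx}g_-,\qquad
g_\pm'=\pm\ii\ee^{\mp\ii Kx}\Bigl(\eta-\frac{qf}{2K}\Bigr).
\label{d3}
\end{equation}
Let $\ell>0$ and $K\ell\geq2$. On the interval $[x,x+\ell]$, the function $f(y)$ differs from $\ee^{\ii Ky}g_+(x)+\ee^{-\ii Ky}g_-(x)$ by at most $2\ell^{1/2}\norm{\eta}+K^{-1}\norm{q}_{L^1}\norm{f}_{L^\infty}$. The squared $L^2$-norm of the latter function on this interval is at least $\frac\ell2(\abs{g_+(x)}^2+\abs{g_-(x)}^2)$. Since $\abs{f}\leq\abs{g_+}+\abs{g_-}$, for large $K$ we obtain
\[
\norm{g_\pm}_{L^\infty}\leq C\bigl(\ell^{-1/2}+\ell^{1/2}\norm{\eta}\bigr),
\]
with $C$ independent of $\ell$ and $K$. Hence $\abs{B[f]}\leq C(\ell^{-1}+\ell\norm{\eta}^2)$. As \eqref{d2} is bounded above, taking $\ell$ small shows that $\norm{\eta}$ and $\norm{g_\pm}_{L^\infty}$ are bounded.

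By \eqref{d3}, any sequence $K\to\infty$ has a subsequence along which $g_\pm\to G_\pm$ locally uniformly. Moreover, $\ee^{\mp\ii Kx}f\to G_\pm$ and $\pm\ii\ee^{\mp\ii Kx}\eta\to G_\pm'$ weakly in $L^2$. Expanding $\norm{f-\ee^{\ii Kx}G_+-\ee^{-\ii Kx}G_-}^2\geq0$, and arguing in the same way with $\eta$, we get
\[
\norm{G_+}^2+\norm{G_-}^2\leq1,\qquad
\norm{G_+'}^2+\norm{G_-'}^2\leq\liminf\norm{\eta}^2.
\]
The boundary condition reads $\ii K(g_+(0)-g_-(0))=-\alpha f(0)$, so $G_+(0)=G_-(0)$. Therefore
\[
B[f]\to\sum_\pm\Bigl(\int_0^\infty v\abs{G_\pm}^2\dd x-2b\abs{G_\pm(0)}^2\Bigr).
\]
Thus the lower limit of \eqref{d2} is at least
$h^\circ[G_+]+h^\circ[G_-]\geq E(\norm{G_+}^2+\norm{G_-}^2)\geq E$.
\end{proof}

\section{The inverse problem for the pencil}\label{sec:e}

In this section we prove Theorems~\ref{thm:B} and~\ref{thm:A}. Assume the hypothesis of Theorem~\ref{thm:B}. Fix $\kappa_0>0$ such that $-\kappa_0^2$ is less than $-\Lambda$, $E_1(0)$ and $\wh E_1(0)$. By \eqref{b1}, we may take $\kappa_0$ so large that
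\begin{equation}
Q_x[f]:=\int_x^\infty\bigl(\abs{f'}^2+(u+\kappa^2)\abs{f}^2\bigr)\dd y\geq\frac12\norm{f}_{W^{1,2}(x,\infty)}^2
\label{e1}
\end{equation}
for all $x\geq0$ and $\kappa\geq\kappa_0$, and the same holds for $\wh u$. Below we always assume $\kappa>\kappa_0$.

\subsection{Proportionality of the Jost functions}

\begin{lemma}\label{lma:e1}
The functions $J(\ii\kappa,\cdot)$ and $\wh J(\ii\kappa,\cdot)$ have the same zeros. These zeros are real, non-zero and simple, and there is at least one. Moreover, $\wh B\neq0$ and
\begin{equation}
\wh J(k,t)J(k,0)=J(k,t)\wh J(k,0),\qquad \Im k\geq0,\quad k\neq0,\quad t\in\bbC.
\label{e2}
\end{equation}
\end{lemma}
\begin{proof}
If $J(\ii\kappa,t)=0$, then the Jost solution satisfies
\[
h_0[\chi]+\kappa^2\norm{\chi}^2+tB[\chi]=0.
\]
The sum of the first two terms is positive, so $t$ is real and $tB[\chi]\neq0$. Then $\chi$ is real-valued, and the zero is simple by \eqref{b5}. The same applies to $\wh J$, and by hypothesis the zeros coincide. Since $B\neq0$, the continuous function $E_1$ is unbounded below and so takes the value $-\kappa^2$. Hence zeros exist, and in particular $\wh B\neq0$.

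By Lemma~\ref{lma:type}, the quotient $\wh J(\ii\kappa,t)/J(\ii\kappa,t)$ is independent of $t$. This gives \eqref{e2} for $k=\ii\kappa$. The general case follows by analyticity and continuity in $k$.
\end{proof}

\subsection{Proportionality of the norming constants}
We set $m=N/J$ and $\wh m=\wh N/\wh J$. For fixed $\kappa$, let $t_j$ be the zeros of $J(\ii\kappa,\cdot)$, and let $r_j\neq0$ and $\wh r_j\neq0$ be the residues of $m(\ii\kappa,\cdot)$ and $\wh m(\ii\kappa,\cdot)$ at $t_j$. These residues play the role of norming constants. The following lemma is the key step of the proof.

\begin{lemma}\label{lma:e2}
The ratio $\wh r_j/r_j$ does not depend on $j$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the closed upper half-plane with the segment $[0,\ii\kappa_0]$ removed. The functions $J(k,0)$ and $\wh J(k,0)$ do not vanish on $\Omega$; for real $k$ this follows from \eqref{b4} and $J(-k,0)=\overline{J(k,0)}$. So for $k\in\Omega$ and small $t$ we can expand
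\[
m(k,t)=\sum_{n=0}^\infty m_n(k)t^n,\qquad \wh m(k,t)=\sum_{n=0}^\infty\wh m_n(k)t^n.
\]
The coefficients are continuous on $\Omega$ and analytic in its interior. On each compact subset of $\Omega$ they are bounded by $C^{n+1}$ with some $C$. Fix an integer $l\geq0$ and set
\[
w_n=m_n\wh m_{n+l}-m_{n+l}\wh m_n.
\]

\emph{Step 1: real $k$.}
Let $k>0$. By \eqref{b4},
\[
m(k,t)-m(-k,t)=\frac{-2\ii k}{J(k,t)J(-k,t)},
\]
and similarly for $\wh m$. By \eqref{e2}, the ratio $G=\wh J(k,t)\wh J(-k,t)/(J(k,t)J(-k,t))$ does not depend on $t$. Therefore
\[
m(k,t)-G\wh m(k,t)=m(-k,t)-G\wh m(-k,t).
\]
The left-hand side can have poles only at the zeros of $J(k,\cdot)$, and the right-hand side only at the zeros of $J(-k,\cdot)$. By \eqref{b4}, these two sets are disjoint. So both sides are entire in $t$, i.e.\ $\abs{m_n(k)-G\wh m_n(k)}^{1/n}\to0$. It follows that
\begin{equation}
\abs{w_n(k)}^{1/n}\to0,\quad n\to\infty.
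\label{e3}
\end{equation}

\emph{Step 2: imaginary $k$.}
Choose a closed polygon $\Delta\subset\Omega$ which contains $\ii\kappa$ in its interior and has a side on $\bbR_+$. Let $\omega$ be the harmonic measure on $\partial\Delta$ at the point $\ii\kappa$. By subharmonicity,
\[
\frac1n\log\abs{w_n(\ii\kappa)}\leq\int_{\partial\Delta}\frac1n\log\abs{w_n}\,\dd\omega.
\]
The integrands are bounded above uniformly in $n$. By Step 1, they tend to $-\infty$ on a set of positive measure. By Fatou's lemma, \eqref{e3} holds for $k=\ii\kappa$ as well.

\emph{Step 3: the residues.}
For any $R>0$ different from all $\abs{t_j}$,
\[
m_n(\ii\kappa)=-\sum_{\abs{t_j}<R}r_jt_j^{-n-1}+O(R^{-n}),
\]
and similarly for $\wh m_n$. With $d=\min_j\abs{t_j}$ and $R>d$, this gives
\[
w_n(\ii\kappa)=\sum_{\abs{t_i},\abs{t_j}<R}(r_i\wh r_j-r_j\wh r_i)\,t_j^{-l}(t_it_j)^{-n-1}+O\bigl((dR)^{-n}\bigr).
\]
Here $R$ is arbitrarily large, while by Step 2 the left-hand side decays faster than any exponential. So the total coefficient of each exponential vanishes:
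\[
\sum_{t_it_j=c}(r_i\wh r_j-r_j\wh r_i)\,t_j^{-l}=0\quad\text{for every }c\neq0.
\]
This is a finite sum in which all $t_j$ are distinct, and it vanishes for all $l\geq0$. Hence $r_i\wh r_j=r_j\wh r_i$ for all $i$ and $j$.
\end{proof}

\subsection{Large imaginary coupling}
Let $x_0=0$ if $b\neq0$, and let $x_0$ be the left endpoint of the essential support of $v$ if $b=0$. Define the meromorphic function of $t$
\[
\mu(\kappa,t)=\frac{\chi'(x_0,\ii\kappa,t)}{\chi(x_0,\ii\kappa,t)}+tb.
\]

\begin{lemma}\label{lma:e3}
As $t\to\infty$ along the imaginary axis, we have
\[
\mu(\kappa,t)=tb+o(t)\quad\text{and}\quad\abs{\mu(\kappa,t)}\to\infty.
\]
If $b=0$, then also $\mu(\kappa,t)-\mu(\kappa',t)\to0$ for all $\kappa,\kappa'>\kappa_0$.
\end{lemma}
\begin{proof}
Let $t\in\ii\bbR$. Integration by parts gives
\begin{equation}
-\tfrac12(\abs{\chi}^2)'(x)=Q_x[\chi]>0,
\label{e4}
\end{equation}
so $\chi$ has no zeros. Put $y_t=\chi/\chi(x_0)$, regarded as a function on $[x_0,\infty)$. The function $y_0$ is positive and minimises $Q_x$ among all functions with the same value at $x$. Hence $Q_x[y_t]/\abs{y_t(x)}^2\geq Q_x[y_0]/y_0(x)^2$. By \eqref{e4}, this means that $\abs{y_t}/y_0$ is non-increasing. In particular, $\abs{y_t}\leq y_0$.

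Integrating \eqref{e4} over $(x_0,x_0+\eps)$ and using \eqref{e1}, we get
\[
\norm{y_t}_{W^{1,2}(x_0+\eps,\infty)}^2\leq1/\eps.
\]
So any sequence $t\to\infty$ has a subsequence along which $y_t\to y_\infty$ locally uniformly on $(x_0,\infty)$. Dividing the differential equation for $y_t$ by $t$ and passing to the limit in the sense of distributions, we find that $vy_\infty=0$ a.e. By the Wronskian identity and dominated convergence,
\[
\mu(\kappa,t)-\mu(\kappa,0)=tb-t\int_{x_0}^\infty vy_ty_0\,\dd x=tb+o(t).
\]
If $b\neq0$, this completes the proof.

Let $b=0$. By the definition of $x_0$, the function $y_\infty$ has zeros arbitrarily close to $x_0$. Since $\abs{y_\infty}/y_0$ is non-increasing, $y_\infty$ vanishes identically. Thus $\norm{y_t}\to0$ by dominated convergence. By \eqref{e4}, \eqref{e1} and \eqref{b1},
\[
\abs{\mu(\kappa,t)}\geq Q_{x_0}[y_t]\geq\tfrac12\norm{y_t'}^2\geq\tfrac18\norm{y_t}^{-2}\to\infty.
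\]
Finally, if $\tilde y_t$ is the function $y_t$ corresponding to $\kappa'$, then
\[
\mu(\kappa,t)-\mu(\kappa',t)=(\kappa'^2-\kappa^2)\int_{x_0}^\infty y_t\tilde y_t\,\dd x\to0.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
\emph{Step 1: $\wh\mu$ is an affine function of $\mu$.}
Fix $\kappa$. The function $m(\ii\kappa,t)$ is obtained from $\mu(\kappa,t)$ by a M\"obius transformation which does not depend on $t$. Indeed, if $b\neq0$, then $m=1/(\mu+a)$. If $b=0$, then neither the boundary condition nor the equation on $[0,x_0]$ depends on $t$. In both cases Lemma~\ref{lma:e3} shows that $m(\ii\kappa,t)=o(t)$ on the imaginary axis. The same holds for $\wh m$.

Let $\gamma\neq0$ be the ratio in Lemma~\ref{lma:e2}. The function $\wh m(\ii\kappa,\cdot)-\gamma m(\ii\kappa,\cdot)$ is entire. It is of zero exponential type by Lemma~\ref{lma:type}, and it is $o(t)$ on the imaginary axis. Hence it is constant. Therefore $\wh\mu(\kappa,\cdot)$ is a M\"obius function of $\mu(\kappa,\cdot)$. Both functions tend to infinity along the imaginary axis, and so
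\begin{equation}
\wh\mu(\kappa,t)=A(\kappa)\mu(\kappa,t)+C(\kappa),\qquad A(\kappa)\neq0.
\label{e5}
\end{equation}
By Lemma~\ref{lma:e3}, we have $\wh b=A(\kappa)b$.

Let $\varphi$ be a non-zero solution of $-\varphi''+u\varphi=-\kappa^2\varphi$ satisfying the boundary condition with the parameter $a$, and set $\mu_-(\kappa)=\varphi'(x_0)/\varphi(x_0)\in\bbR\cup\{\infty\}$. Then $J(\ii\kappa,t)=0$ if and only if $\mu(\kappa,t)=\mu_-(\kappa)$. Evaluating \eqref{e5} at a common zero of $J$ and $\wh J$, we obtain
\begin{equation}
\wh\mu_-(\kappa)=A(\kappa)\mu_-(\kappa)+C(\kappa).
\label{e6}
\end{equation}

\emph{Step 2: $A=1$ and $C=0$.}
We claim that $A$ and $C$ do not depend on $\kappa$. If $b\neq0$, then $\wh b\neq0$ and $A=\wh b/b$, while \eqref{e6} gives $C=Aa-\wh a$. If $b=0$, then $\wh b=0$. In this case we subtract the relations \eqref{e5} for $\kappa$ and $\kappa'$ and use Lemma~\ref{lma:e3}:
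\[
\bigl(A(\kappa)-A(\kappa')\bigr)\mu(\kappa,t)+C(\kappa)-C(\kappa')\to0,\quad t\to\ii\infty.
\]
Since $\abs{\mu(\kappa,t)}\to\infty$, the claim follows. Now put $t=0$ in \eqref{e5} and let $\kappa\to\infty$. By \eqref{a1}, we get $A=1$ and $C=0$. Thus
\[
\wh b=b,\qquad\wh\mu=\mu,\qquad\wh\mu_-=\mu_-.
\]

\emph{Step 3: conclusion.}
For real $t$, the function $\mu(\kappa,t)-tb$ is the $m$-function of the potential $(u+tv)(x_0+\cdot)$ on the half-line. Applying the Borg--Marchenko theorem with $t=0$ and $t=1$, we get
\[
u(x_0+\cdot)=\wh u(\wh x_0+\cdot),\qquad v(x_0+\cdot)=\wh v(\wh x_0+\cdot)\quad\text{on }\bbR_+.
\]
If $x_0=0$, then $\mu_-$ is the constant $-a$ (possibly infinite). If $x_0>0$, then $-\mu_-$ is the $m$-function of the potential $u(x_0-\cdot)$ on $(0,x_0)$, and it is non-constant by \eqref{a1}. So either $x_0=\wh x_0=0$ and $a=\wh a$, or both $x_0$ and $\wh x_0$ are positive. In the second case the Borg--Marchenko theorem for finite intervals gives $x_0=\wh x_0$, $a=\wh a$ and $u=\wh u$ on $(0,x_0)$. Since $v=\wh v=0$ on $(0,x_0)$, the proof is complete. \qed

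\subsection{Proof of Theorem~\ref{thm:A}}
By Lemma~\ref{lma:d1}(ii), the operators $H_t$ and $\wh H_t$ have the same negative eigenvalues for every real $t$. It remains to apply Theorem~\ref{thm:B}. \qed

\section{Pseudospectra: non-real boundary parameter}\label{sec:f}

Here we prove Theorem~\ref{thm:C}(i). When $tb\to+\infty$, the ground state of $H_t$ concentrates at the origin. We represent it as a Laplace transform in $\kappa$, in the spirit of Simon's approach to the $m$-function \cite{S}. The new feature is that the coupling constant has to be found as a function of $\kappa$ at the same time.

\subsection{An algebra of Laplace transforms}
For $r\geq1$, let $\calA_r$ be the Banach algebra of functions
\[
F(\kappa)=\int_{[0,\infty)}\ee^{-\kappa y}\,\dd\lambda(y),\quad\kappa>r,\qquad
\norm{F}_r=\int_{[0,\infty)}\ee^{-ry}\,\dd\abs{\lambda}(y)<\infty,
\]
where $\lambda$ is a real measure. We have
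\[
\abs{F(\kappa)}\leq\norm{F}_r,\qquad\norm{1/\kappa}_r=1/r,\qquad\norm{\ee^{-\kappa y}}_r=\ee^{-ry}\quad(y\geq0).
\]
The space $\calA_r$ is isometric to the dual of $C_0[0,\infty)$, and the point evaluations span a dense subspace of the predual. Consequently, if a family $F_x\in\calA_r$ is measurable in $x$ for each $\kappa$ and $\norm{F_x}_r\leq p(x)$, then $\norm{\int F_x\,\dd x}_r\leq\int p(x)\,\dd x$.

\subsection{The ground state at large coupling}

\begin{lemma}\label{lma:f1}
Let $b=1$ and $c(x)=\exp(\frac12\int_x^\infty v)$. For every $\eps>0$ and all sufficiently large $r$ there exist $\theta\in\calA_r$ and $w(x)\in\calA_r$, $x\geq0$, with
\[
\norm{\theta-1}_r\leq\eps,\qquad\sup_{x\geq0}\norm{w(x)-c(x)}_r\leq\eps,
\]
such that for $\kappa>r$ and $t=\kappa\theta(\kappa)$ the function $\ee^{-\kappa x}w(x,\kappa)$ is an eigenfunction of $H_t$ with the eigenvalue $-\kappa^2$.
\end{lemma}
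\begin{proof}
For $k=\ii\kappa$ and $t=\kappa\theta$, equation \eqref{b3} for $w=\ee^{\kappa x}\chi$ reads
\begin{equation}
w(x)=1+\int_x^\infty\omega(y)w(y)\,\dd y-\rho(x),\qquad
\rho(x)=\int_x^\infty\ee^{-2\kappa(y-x)}\omega(y)w(y)\,\dd y,
\label{f1}
\end{equation}
where $\omega=u/(2\kappa)+\theta v/2$. Since $w'=-2\kappa\rho$, the boundary condition for $H_t$ takes the form
\begin{equation}
\theta=1-\frac a\kappa+\frac{2\rho(0)}{w(0)}.
\label{f2}
\end{equation}
Put $p=\abs{u}+\abs{v}$ and
\[
\delta=\frac1r+\sup_{x\geq0}\int_x^\infty\ee^{-2r(y-x)}p(y)\,\dd y;
\]
then $\delta\to0$ as $r\to\infty$. Let $\theta$ range over the ball $\norm{\theta-1}_r\leq\sqrt\delta\leq1$, so that $\norm{\omega(y)}_r\leq p(y)$.

The iterations of the Volterra equation \eqref{f1} converge in $\calA_r$. They show that $w(x)$ is bounded and Lipschitz continuous in $\theta$, uniformly in $x$ and $r$. Hence both the norm of $\rho(x)$ and its Lipschitz constant with respect to $\theta$ are $O(\delta)$. Comparing \eqref{f1} with $c(x)=1+\frac12\int_x^\infty vc$ and using Gronwall's inequality, we get
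\[
\sup_{x\geq0}\norm{w(x)-c(x)}_r=O(\sqrt\delta).
\]
In particular, for large $r$ the element $w(0)$ is invertible in $\calA_r$, with a uniformly bounded inverse. So the right-hand side of \eqref{f2} is $1+O(\delta)$ and has the Lipschitz constant $O(\delta)$. For large $r$ it is a contraction of our ball, and its fixed point has the required properties.
\end{proof}

\begin{lemma}\label{lma:f2}
Let $b=\wh b\neq0$ and $E_1=\wh E_1$. If either $(u,a)=(\wh u,\wh a)$ or $v=\wh v$, then both of these equalities hold.
\end{lemma}
\begin{proof}
Rescaling $t$, we may assume that $b=1$. Apply Lemma~\ref{lma:f1} to both pencils with the same $r$. We take $\eps\leq1/2$ so small that $w$ and $\wh w$ are positive and
\begin{equation}
\norm{w(x)\wh w(x)-c(x)\wh c(x)}_r\leq\tfrac12c(x)\wh c(x),\quad x\geq0.
\label{f3}
\end{equation}
A positive eigenfunction is the ground state, so $E_1(\kappa\theta(\kappa))=-\kappa^2=E_1(\kappa\wh\theta(\kappa))$. By concavity and \eqref{d1}, the function $E_1$ is strictly decreasing for large $t$. Hence $\theta(\kappa)=\wh\theta(\kappa)$ for large $\kappa$. The Wronskian identity for the two ground states now gives
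\[
\int_0^\infty\bigl(\wh u-u+\kappa\theta(\wh v-v)\bigr)\ee^{-2\kappa x}w\wh w\,\dd x=(\wh a-a)w(0)\wh w(0).
\]
If $v=\wh v$, then letting $\kappa\to\infty$ we get $a=\wh a$. So in both cases
\[
\int_0^\infty\phi(x)\ee^{-2\kappa x}w(x)\wh w(x)\,\dd x=0
\]
for large $\kappa$, where $\phi=\wh v-v$ in the first case and $\phi=\wh u-u$ in the second. By the uniqueness theorem for the Laplace transform, this is an identity in $\calA_r$. Using \eqref{f3}, we find
\[
\int_0^\infty\abs{\phi}\,c\wh c\,\ee^{-2rx}\dd x
=\Bigl\lVert\int_0^\infty\phi\,\ee^{-2\kappa x}(c\wh c-w\wh w)\,\dd x\Bigr\rVert_r
\leq\frac12\int_0^\infty\abs{\phi}\,c\wh c\,\ee^{-2rx}\dd x.
\]
Thus $\phi=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}(i)}
By Lemma~\ref{lma:d1}(i), we have $E_1=\wh E_1$. By \eqref{d1}, it follows that $\wh b=b\neq0$; in particular, $\wh\alpha\neq\infty$. By Lemma~\ref{lma:d2}, the pencils $H(tv,2tb)$ and $H(t\wh v,2tb)$ have the same ground state energy for all real $t$. The first case of Lemma~\ref{lma:f2}, applied to these pencils, gives $v=\wh v$. The second case, applied to $H_t$ and $\wh H_t$, then gives $u=\wh u$ and $a=\wh a$. \qed

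\section{Pseudospectra: rapidly decaying potentials}\label{sec:g}

Here we prove Theorem~\ref{thm:C}(ii). As before, $E_1=\wh E_1$ and $b=\wh b$, and by part (i) we may assume that $b=\wh b=0$. Passing to the adjoints if necessary, we assume that $v\geq0$. Then $E_1(t)$ is bounded below for $t>0$ and unbounded below for $t<0$. Therefore $\wh v\geq0$ and $\wh v\neq0$, so everything that we prove for $H$ applies to $\wh H$ too.

We will show that all discrete singular values lie on one irreducible analytic surface in $\bbC^3$. For the background on analytic sets we refer to \cite{Chirka}.

\subsection{The Jost determinant of $\bH(z)$}
The determinant defined below is an analogue, for all $z$, of the one in \cite[Section~6.1]{PS2}. For $k=(k_1,k_2)\in\bbC^2$ and $\tau\in\bbC$ put
\[
K=\diag(k_1,k_2),\quad
S=\begin{pmatrix}1&1\\ \tau&\tau-1\end{pmatrix},\quad
V=S^{-1}\diag(q,\overline q)S=\overline qI+2\ii v\begin{pmatrix}1-\tau&1-\tau\\ \tau&\tau\end{pmatrix}.
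\]
Let $Y$ be the $2\times2$ matrix solution of $-Y''+VY=K^2Y$ defined by
\begin{equation}
Y(x)=\ee^{\ii Kx}+\int_x^\infty K^{-1}\sin(K(y-x))V(y)Y(y)\,\dd y.
\label{g1}
\end{equation}
We set $D(k,\tau)=\det(Y'(0)+aY(0))$ if $a\neq\infty$, and $D(k,\tau)=\det Y(0)$ if $a=\infty$. We also write $J_\pm=J(\cdot,\pm\ii)$ for the Jost functions of $H$ and $H^*$. By \eqref{c1} they are entire, and \eqref{b4} holds for all complex values of $k$. Finally, let
\[
\calR=\{(k_1,-\overline{k_1}):\Re k_1>0,\ \Im k_1>0\}.
\]

\begin{lemma}\label{lma:g1}
\leavevmode
\begin{enumerate}[\rm (i)]
\item
The function $D$ is entire, and for some $p>1$, $\varrho\in(0,1)$ and $C>0$,
\begin{equation}
\log\abs{D(k,\tau)}\leq C(1+\abs{k}^p+\abs{\tau}^\varrho).
\label{g2}
\end{equation}
If $\abs{\Im k_j}\leq1$ and $\abs{k_j}$ is large for $j=1,2$, then
\begin{equation}
\abs{D(k,\tau)/D(k,0)-1}\leq\ee^{C(1+\abs{\tau}^\varrho)}/\min\nolimits_j\abs{k_j}.
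\label{g3}
\end{equation}
\item
If $\tau=0$, $\tau=1$ or $k_1=\pm k_2$, then
\begin{equation}
D(k,\tau)=(1-\tau)J_+(k_1)J_-(k_2)+\tau J_-(k_1)J_+(k_2).
\label{g4}
\end{equation}
\item
Let $k_1,k_2\in\bbC_+$ be distinct, and let
\[
z_1=(1-\tau)k_1^2+\tau k_2^2,\qquad z_2=\tau k_1^2+(1-\tau)k_2^2.
\]
Then $D(k,\tau)=0$ if and only if $z_1z_2-k_1^2k_2^2$ is an eigenvalue of the operator $(H^*-z_2)(H-z_1)$.
\item
If $k\in\calR$, then all zeros of $D(k,\cdot)$ lie in $(-\infty,0]$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Part (i):}
By \eqref{c1}, we have $\int\ee^{\beta x}\abs{q}\,\dd x\leq C\exp(\beta^p)$ for all $\beta>0$, where $p=1+1/\eps$. Let $r=\max_j\abs{\Im k_j}$. Since $\norm{K^{-1}\sin Ky}\leq y\ee^{ry}\leq\beta^{-1}\ee^{(r+\beta)y}$, the iterations of \eqref{g1} converge locally uniformly in $(k,\tau)$ and give
\[
\norm{Y(x)-\ee^{\ii Kx}}\leq\beta^{-1}\exp\bigl(\norm{V}_{L^1}/\beta\bigr)\int_x^\infty\ee^{(2r+\beta)y}\norm{V(y)}\,\dd y.
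\]
Take $\beta=(1+\abs{\tau})^{1/(p+1)}$ and $\varrho=p/(p+1)$. Then the right-hand side is at most $\exp C(1+r^p+\abs{\tau}^\varrho)$. Both estimates follow by substituting this bound into
\[
Y(0)=I+K^{-1}\int_0^\infty\sin(Ky)VY\,\dd y,\qquad
Y'(0)=\ii K-\int_0^\infty\cos(Ky)VY\,\dd y.
\]

\emph{Part (ii):}
If $\tau=0$ or $\tau=1$, then $V$ and $Y$ are triangular, and the diagonal entries of $Y$ are scalar Jost solutions. If $k_1=\pm k_2$, then $K^{-1}\sin Ky$ is a scalar matrix. Then the equation for $SY$ decouples, and the entries of $SY$ are the entries of $S$ multiplied by scalar Jost solutions. Since $\det S=-1$, we obtain \eqref{g4}.

\emph{Part (iii):}
By the estimate in part (i), the columns of the matrices $Y$ corresponding to $k$ and $-k$ form a basis of solutions, and the first two of them span the space of $L^2$-solutions. So $D(k,\tau)=0$ if and only if some non-zero $L^2$-solution satisfies the boundary condition. Multiply this solution by $S$ and denote the resulting components by $f$ and $g$. The system becomes
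\[
(H-z_1)f=(k_1^2-k_2^2)g,\qquad (H^*-z_2)g=\tau(1-\tau)(k_1^2-k_2^2)f.
\]
It remains to eliminate $g$ and to note that $\tau(1-\tau)(k_1^2-k_2^2)^2=z_1z_2-k_1^2k_2^2$.

\emph{Part (iv):}
Write $k_1^2=\xi+\ii\eta$ with $\eta>0$, and put $y=\eta(1-2\tau)\in\bbC$. Then
\begin{equation}
z_1=\xi+\ii y,\qquad z_2=\xi-\ii y,\qquad z_1z_2-k_1^2k_2^2=y^2-\eta^2.
\label{g5}
\end{equation}
Taking the inner product of the eigenvalue equation in (iii) with $f$, we get
\[
\norm{(H-\xi)f}^2+\eta^2\norm{f}^2=2yB[f].
\]
Since $0\leq B[f]\leq\norm{(H-\xi)f}\,\norm{f}$, it follows that $y$ is real and $y\geq\eta$, i.e.\ $\tau\leq0$.
\end{proof}

\subsection{Irreducibility}

\begin{lemma}\label{lma:g2}
At most one irreducible component of the analytic set $\{D=0\}\subset\bbC^3$ meets $\bbC_+^2\times\bbC$.
\end{lemma}
\begin{proof}
Let $U=\{k\in\bbC^2:D(k,0)D(k,1)\neq0\}$. By \eqref{g4}, $U$ is the complement of a locally finite family of lines $k_j=c$.

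\emph{Step 1: reduction.}
By \eqref{g4}, for $(c,-c)\in U$ the function $D(c,-c,\cdot)$ has at most one zero. This zero is simple and is a meromorphic function of $c$. A component containing one of these zeros therefore contains all of them, and there is at most one such component.

Let $X_1$ be any other component. We will show that $X_1$ has no points over $U$. This suffices, for then $X_1$ is a plane $k_j=c$, and $J_+(c)=J_-(c)=0$ by \eqref{g4}. The eigenvalues of $H$ lie in $\bbC_+$, because $B[f]>0$ for every eigenfunction $f$, while those of $H^*$ lie in the lower half-plane. Hence $c\notin\bbC_+$.

Write $D=D_1D_2$, where $D_1$ and $D_2$ are entire and $X_1=\{D_1=0\}$. For $k\in U$, let $\tau_n=\tau_n(k)$ be the zeros of $D_1(k,\cdot)$, counted with multiplicity. There are none if $k_1=-k_2$, by the choice of $X_1$, and none if $k_1=k_2$, by \eqref{g4}. Jensen's formula gives
\begin{equation}
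\sum_n\log^+\frac{R}{\abs{\tau_n}}\leq M(k,R):=\max_{\abs{\tau}=R}\log\Bigl\lvert\frac{D(k,\tau)}{D(k,0)}\Bigr\rvert.
\label{g6}
\end{equation}
Integrating against $(1+R)^{-2}\dd R$, we obtain
\begin{equation}
\sum_n\log\Bigl(1+\frac1{\abs{\tau_n}}\Bigr)\leq\int_0^\infty\frac{M(k,R)}{(1+R)^2}\,\dd R.
\label{g7}
\end{equation}

\emph{Step 2: a meromorphic function on $\bbC^2$.}
We claim that there is an entire function $G$ such that $\Phi(k)=\ee^{-G(k)}D_1(k,1)/D_1(k,0)$ satisfies
\begin{equation}
\abs{\Phi(k)}=\prod_n\abs{1-1/\tau_n(k)},\quad k\in U.
\label{g8}
\end{equation}
Let $R\geq3$, and let $P_R$ be the Poisson kernel of the disc $\abs{\tau}<R$ at the point $1$, so that $\abs{P_R-1}\leq3/R$. By the Poisson--Jensen formula,
\[
\log\Bigl\lvert\frac{D_1(k,1)}{D_1(k,0)}\Bigr\rvert
=\sum_{\abs{\tau_n}<R}\log\Bigl\lvert\frac{1-1/\tau_n}{1-\overline{\tau_n}/R^2}\Bigr\rvert+I_R(k),
\]
where
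\[
I_R(k)=\int_0^{2\pi}\log\abs{D_1(k,R\ee^{\ii\theta})}\,(P_R(\theta)-1)\frac{\dd\theta}{2\pi}.
\]
By \eqref{g2}, \eqref{g6} and the local integrability of $\log\abs{D(k,0)}$, the sum here differs from $\sum_n\log\abs{1-1/\tau_n}$ by $O(R^{\varrho-1})$ in $L^1_{\mathrm{loc}}(\bbC^2)$. Hence $I_R$ has a limit $I$ in $L^1_{\mathrm{loc}}(\bbC^2)$ as $R\to\infty$. The two functions
\[
\pm I_R(k)+\frac3R\int_0^{2\pi}\log\abs{D(k,R\ee^{\ii\theta})}\frac{\dd\theta}{2\pi}
\]
are plurisubharmonic, since they are integrals of $\log\abs{D_1}$ and $\log\abs{D_2}$ with non-negative weights. The last integral lies between $\log\abs{D(k,0)}$ and $C(1+\abs{k}^p+R^\varrho)$, so the added term tends to zero in $L^1_{\mathrm{loc}}$. Thus $I$ is pluriharmonic, i.e.\ $I=\Re G$ with $G$ entire. This proves \eqref{g8}, both sides of which are continuous on $U$.

\emph{Step 3: $\abs{\Phi}\equiv1$.}
The zeros and poles of $\Phi$ lie on lines $k_j=c$; let $n_j(c)\in\mathbb Z$ be the order of $\Phi$ along such a line. By \eqref{g8}, we have $\abs{\Phi}=1$ on $U\cap\{k_1=\pm k_2\}$. Therefore $n_1(c)+n_2(\pm c)=0$, and so $n_1(c)=n_1(-c)$. By \eqref{g4}, $n_1(c)<0$ implies $J_+(c)=0$, and $n_1(c)>0$ implies $J_-(c)=0$. By \eqref{b4}, neither $J_+$ nor $J_-$ vanishes at both $c$ and $-c$ if $c\neq0$. Thus $n_1(c)=n_2(c)=0$ for $c\neq0$, and
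\[
\Phi(k)=(k_1/k_2)^{n}\,\ee^{G_1(k)}
\]
with $n\in\mathbb Z$ and an entire function $G_1$.

By \eqref{g8}, \eqref{g7} and \eqref{g2}, the entire function $\Phi(k)D(k,0)$ has order at most $p$, and so does $D(k,0)$. Hadamard's theorem, applied in each variable, shows that $G_1$ is a polynomial. By \eqref{g3}, \eqref{g7} and dominated convergence, $\abs{\Phi(k)}\to1$ as $\Re k_1,\Re k_2\to+\infty$ with $\abs{\Im k_j}\leq1$. By the gradient estimate for harmonic functions, $\nabla G_1(k)\to0$ as $k_1,k_2\to+\infty$ along the real axis. So $G_1$ is constant. It follows that $n=0$ and $\abs{\Phi}\equiv1$.

\emph{Step 4: positivity.}
If $k\in\calR\cap U$, then by Lemma~\ref{lma:g1}(iv) every factor in \eqref{g8} is greater than one. Hence $D_1(k,\cdot)$ has no zeros for such $k$. By Hartogs' theorem, the function $-\log\inf_n\abs{\tau_n(k)}$ is either plurisubharmonic or identically $-\infty$ on the connected set $U$. It equals $-\infty$ on $\calR\cap U$, which is an open piece of a totally real plane and so is not pluripolar. Thus $X_1$ has no points over $U$.
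\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}(ii)}
Let $k\in\calR$ and $k_1^2=\xi+\ii\eta$. The continuous function
\[
y\mapsto s(\xi+\ii y)^2-y^2=\inf_{\norm{f}=1}\bigl(\norm{(H-\xi)f}^2-2yB[f]\bigr)
\]
is non-negative at $y=0$ and tends to $-\infty$ as $y\to+\infty$. So it equals $-\eta^2$ at some $y>0$. For $z=\xi+\ii y$ we then have $s(z)=\wh s(z)<y$, and therefore this number is an eigenvalue of both $\abs{H-z}$ and $\abs{\wh H-z}$. By Lemma~\ref{lma:g1}(iii) and \eqref{g5}, the functions $D(k,\cdot)$ and $\wh D(k,\cdot)$ have a common zero.

Let $X$ and $\wh X$ be the components in Lemma~\ref{lma:g2}. We have shown that $X\cap\wh X$ has a point over every $k\in\calR$. Suppose that $X\neq\wh X$. Then $X\cap\wh X$ has dimension at most one, so it is covered by countably many holomorphic discs. On each disc, the real-analytic function $k_2+\overline{k_1}$ either vanishes only on a null set, or vanishes identically, in which case $k_1$ is constant. So the values of $k_1$ at the points of $X\cap\wh X$ over $\calR$ form a set of zero area. This contradiction shows that $X=\wh X$. Hence $D$ and $\wh D$ have the same zeros in $\bbC_+^2\times\bbC$.

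Now let $\Re z<0$ and $\abs{\Im z}<s<\abs{z}$. The numbers $\Re z\pm\sqrt{s^2-(\Im z)^2}$ are negative and distinct; write them as $k_1^2$ and $k_2^2$ with $k_1,k_2\in\bbC_+$. Choose $\tau$ such that $z_1=z$. Then $z_2=\overline z$ and $z_1z_2-k_1^2k_2^2=s^2$. By Lemma~\ref{lma:g1}(iii), $s$ is an eigenvalue of $\abs{H-z}$ if and only if it is an eigenvalue of $\abs{\wh H-z}$. Lemma~\ref{lma:d1}(ii) and Theorem~\ref{thm:B} complete the proof. \qed

\section{Generic potentials}\label{sec:h}

Here we prove Theorem~\ref{thm:D}. We show that for a generic $q$ the higher eigenvalues of $H_t$ are analytic continuations of the lowest one. For the anharmonic oscillator this phenomenon was discovered by Bender and Wu \cite{BW}. We fix $\alpha\in\bbR\cup\{\infty\}$, so that $b=0$.

\subsection{Definition of $\calG_\alpha$}
Let $\calU\subset L^1(\bbR_+)$ be the open dense set of those $q$ for which $v$ takes both signs on sets of positive measure. For $q\in\calU$, the form $B$ is negative (and likewise positive) on subspaces of arbitrarily large dimension. Hence $E_n(t)\to-\infty$ as $t\to\pm\infty$ for every $n$. We set
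\[
\Gamma_n^\pm=\{(\ii\kappa,t):\ \kappa>0,\ \pm t>0,\ -\kappa^2=E_n(t)<E_1(0)\}.
\]
If $E_n(t)<E_1(0)$, then $tB$ is negative on the span of the first $n$ eigenfunctions of $H_t$, and so $E_n(ct)\leq E_n(t)$ for $c\geq1$. Thus each $\Gamma_n^\pm$ is a connected arc. It lies on the (possibly disconnected) Riemann surface
\[
\calZ=\{(k,t)\in\bbC_+\times\bbC:\ J(k,t)=0,\ \partial_kJ(k,t)\neq0\}.
\]
Let $\calU_n^\pm$ be the set of all $q\in\calU$ such that $\Gamma_n^\pm$ and $\Gamma_{n+1}^\pm$ can be joined by a path in $\calZ$. We define
\[
\calG_\alpha=\bigcap_{n\geq1}(\calU_n^+\cap\calU_n^-).
\]

\subsection{Joining consecutive eigenvalues}

\begin{lemma}\label{lma:h1}
Each of the sets $\calU_n^\pm$ is open and dense in $L^1(\bbR_+)$.
\end{lemma}
\begin{proof}
Replacing $q$ by $\overline q$ interchanges the two signs, so we consider $\calU_n^+$. We use the following consequence of Rouch\'e's theorem. Suppose a holomorphic function of $(k,t)$ vanishes along a compact path on which its $k$-derivative is non-zero. Then any holomorphic function sufficiently close to it near this path has the same two properties along a unique nearby path with the same $t$-coordinate.

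Since $J$ and $E_n(t)$ depend continuously on $q\in L^1(\bbR_+)$, this observation shows that $\calU_n^+$ is open. To prove density, it suffices to approximate a bounded, compactly supported $q\in\calU$. We do this by adding a distant narrow well to $v$.

\emph{Step 1: the choice of the well.}
For $t>0$, let $\calE(t)<0$ be the lowest eigenvalue of $-\dd^2/\dd x^2-t\mathbf 1_{[0,1]}$ on the whole line. The difference $\calE(1)-\calE'(1)$ is the kinetic energy of the ground state, so $\gamma=\calE'(1)/\calE(1)>1$. Since $v$ is bounded, $E_n(t)=O(t)$ and $t^{-\gamma}E_n(t)\to0$ as $t\to+\infty$. Hence there are arbitrarily large $t_*$ such that
\begin{equation}
-\kappa_*^2:=E_n(t_*)<E_1(0),\qquad t_*E_n'(t_*)\neq\gamma E_n(t_*).
\label{h1}
\end{equation}
Put $\beta=\kappa_*\abs{\calE(1)}^{-1/2}$ and $p=-\beta^2t_*^{-1}\mathbf 1_{[0,1/\beta]}$. Then $\norm{p}_{L^1}=\beta/t_*=O(t_*^{-1/2})$ is as small as we wish. The lowest eigenvalue of $-\dd^2/\dd x^2+tp$ on the line is $\beta^2\calE(t/t_*)$. By \eqref{h1}, its graph crosses the graph of $E_n$ transversally at $t_*$. We will show that
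\[
q_L=q+\ii p(\cdot-L)\in\calU_n^+
\]
for all large $L$.

\emph{Step 2: the Jost function of $q_L$.}
For $x<0$, the Jost solution for the potential $tp$ equals $A(k,t)\ee^{\ii kx}+C(k,t)\ee^{-\ii kx}$. For real $t$, the zeros of $A(\cdot,t)$ in $\bbC_+$ are simple and correspond to the eigenvalues on the line. Since $q$ has compact support, $J$ is entire, and for large $L$ the Jost function of the pencil associated with $q_L$ is
\begin{equation}
J_L(k,t)=A(k,t)J(k,t)+\ee^{2\ii kL}C(k,t)J(-k,t).
\label{h2}
\end{equation}
At the point $(\ii\kappa_*,t_*)$ both $A$ and $J$ vanish. Therefore $C\neq0$ at this point, and $J(-\ii\kappa_*,t_*)\neq0$ by \eqref{b4}.

As $L\to\infty$, we have $J_L\to AJ$ locally uniformly in $\bbC_+\times\bbC$. For $t=t_*$ the limit has a double zero at $\ii\kappa_*$ and exactly $n-1$ zeros above it. The zeros of $J_L(\cdot,t_*)$ in $\bbC_+$ are imaginary, simple and bounded uniformly in $L$. By Hurwitz's theorem, exactly two of them tend to $\ii\kappa_*$, and they correspond to the $n$th and $(n+1)$st eigenvalues. The number $E_1(0)$ is the same for $q$ and $q_L$, so by \eqref{h1} these two zeros lie on the arcs $\Gamma_n^+$ and $\Gamma_{n+1}^+$ of $q_L$.

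\emph{Step 3: the avoided crossing.}
Let $\eps=\ee^{-\kappa_*L}$. By \eqref{h2}, as $L\to\infty$,
\[
\eps^{-2}J_L(\ii\kappa_*+\eps\zeta,t_*+\eps\theta)\to c_1\bigl((\zeta-\gamma_1\theta)(\zeta-\gamma_2\theta)-c_2\bigr)
\]
locally uniformly in $(\zeta,\theta)\in\bbC^2$. Here $c_1c_2\neq0$, and $\gamma_1\neq\gamma_2$ by transversality. The zero set of the limit is an irreducible conic. Its two points with $\theta=0$ can be joined by a path on the conic which avoids the two points where the $\zeta$-derivative vanishes. By the observation at the start of the proof, for large $L$ the two zeros found in Step 2 are joined by a path in the surface $\calZ$ of $q_L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}
By Lemma~\ref{lma:h1} and Baire's theorem, $\calG_\alpha$ is a dense $G_\delta$ set. Let $q\in\calG_\alpha$ and $\wh q\in\calG_{\wh\alpha}$. By \eqref{b2} or by Lemma~\ref{lma:d1}(i), either hypothesis of the theorem implies that $E_1=\wh E_1$. So $\wh J$ vanishes on the arcs $\Gamma_1^\pm$. By analyticity, it vanishes on the connected components of $\calZ$ containing these arcs, and hence on all arcs $\Gamma_n^\pm$. Thus, for every real $t$, each eigenvalue of $H_t$ below $E_1(0)$ is an eigenvalue of $\wh H_t$. The converse holds by symmetry, and Theorem~\ref{thm:B} applies with $\Lambda=-E_1(0)$. \qed

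\end{document}
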